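\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[colorlinks,citecolor=red,urlcolor=red]{hyperref}

\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}\newcommand{\bD}{\mathbf D}
\newcommand{\bG}{\mathbf G}\newcommand{\bH}{\mathbf H}\newcommand{\bI}{\mathbf I}
\newcommand{\bL}{\mathbf L}\newcommand{\bM}{\mathbf M}\newcommand{\bN}{\mathbf N}
\newcommand{\bQ}{\mathbf Q}\newcommand{\bT}{\mathbf T}
\newcommand{\bb}{\mathbf b}\newcommand{\be}{\mathbf e}\newcommand{\bg}{\mathbf g}
\newcommand{\br}{\mathbf r}\newcommand{\bs}{\mathbf s}\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}\newcommand{\bv}{\mathbf v}\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}\newcommand{\by}{\mathbf y}
\newcommand{\bPi}{\boldsymbol\Pi}\newcommand{\bchi}{\boldsymbol\chi}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\Hi}{{\bH^{-1}}}\newcommand{\ii}{\mathrm i}\newcommand{\C}{\mathbb C}
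\newcommand{\re}{\operatorname{Re}}\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Optimal Short Recurrences for Non-Hermitian Linear Systems\\ with Hermitian Preconditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{MSC codes:} 65F10, 65F08, 15A60, 68Q25

\begin{abstract}
This work determines how fast a preconditioned linear system can be solved when its field of values lies in a given compact convex set that excludes the origin. A short recurrence is proposed that applies the matrix, its adjoint and the Hermitian preconditioner once per iteration. If $\mu$ is the best one-step contraction factor for the set, then $k$ iterations reduce the error, or the residual, by the Chebyshev factor $1/T_k(1/\mu)$, exactly as if the matrix were Hermitian. For every set and every $k$, no method based on products with the matrix and its adjoint can improve this guarantee by more than a factor $2$. The rate is strictly better than the worst-case rate of full GMRES unless the set is an ellipse. For a positive definite matrix with Hermitian part $\bM$, skew-Hermitian part $\bN$ and preconditioner $\bH$, the result is the conjugate gradient bound with $\sqrt\kappa$ replaced by $\sqrt\kappa\,(\rho+\sqrt{1+\rho^2})$, where $\kappa$ is the condition number of $\bH\bM$ and $\rho$ is the spectral radius of $\bM^{-1}\bN$. An adaptive version approaches the same rate without knowing $\kappa$ or $\rho$.
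\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

For a Hermitian positive definite (hpd) system $\bA\bx=\bb$, the theory of iterative solvers has three pillars. Once the system is preconditioned to condition number $\kappa$, about $\frac12\sqrt\kappa\log(2/\varepsilon)$ iterations give accuracy $\varepsilon$. They can be carried out by a short recurrence, either conjugate gradients (CG) or the Chebyshev iteration \cite{GV}. Finally, no method based on matrix-vector products has a better guarantee \cite{Nem}. The objective of this article is to establish the same three facts for non-Hermitian matrices whose field of values stays away from the origin.

The usual solver for such systems is GMRES, and the usual guarantee is the Elman estimate \cite{EES}, which was adapted to preconditioned elliptic problems in \cite{Starke} and recently to flexible GMRES in \cite{GN}. Spillane \cite{Sp} considers a positive definite $\bA$ with Hermitian part $\bM$ and skew-Hermitian part $\bN$, and an hpd preconditioner $\bH$. She proves that the residuals of GMRES in the $\bH$ inner product satisfy
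\begin{equation}\label{eq:spillane}
\frac{\|\br_k\|_\bH}{\|\br_0\|_\bH}\le\left[1-\frac{1}{\kappa\,(1+\rho^2)}\right]^{k/2},\qquad \kappa=\kappa(\bH\bM),\quad \rho=\rho(\bM^{-1}\bN).
\end{equation}
A scalable preconditioner for $\bM$ therefore gives a scalable solver for $\bA$. Estimate \eqref{eq:spillane} repeats a one-step bound and allows for $\kappa(1+\rho^2)\log(1/\varepsilon)$ iterations, up to a constant. Spillane and Szyld \cite{SS} improve it by polynomial approximation on a rectangle. This approach is limited by GMRES itself. Its worst-case rate over a convex field of values is given by the exterior conformal map \cite{Beck}, and eigenvalues that fill a sector force a power of the condition number larger than $1/2$ \cite{CEMMU}. Moreover GMRES needs long recurrences \cite{FM}. The Chebyshev iteration of Manteuffel \cite{Man} avoids them by enclosing the spectrum in an ellipse, at the price of a slower rate.

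Other methods also use $\bA^*$, or equivalently use $\bM$ and $\bN$ separately. CG on the normal equations is optimal if only the singular values are controlled \cite{DEM,Shamir}, but its cost is linear in the condition number. Its behaviour is compared with that of GMRES in \cite{NRT}. Two-sided short recurrences are constructed in \cite{SSY}, and two-variable Chebyshev polynomials are applied in \cite{Gok} under assumptions on the spectrum. The method of Concus, Golub and Widlund \cite{CG,Wid} needs $O((1+\rho)\log(1/\varepsilon))$ exact solves with $\bM$. Its inexact versions are studied in \cite{DFK,HRS}, where divergence is observed for crude approximations of $\bM^{-1}$. The splitting method of \cite{BGN} converges at the CG rate, but it solves shifted systems with both $\bM$ and $\bN$. The explicit accelerated scheme of \cite{CW} needs $O((\sqrt\kappa+\omega)\log(1/\varepsilon))$ iterations, where $\omega$ is the norm of a symmetrization of $\bN$ divided by $\lambda_{\min}(\bM)$. This $\omega$ can be of order $\kappa\rho$.

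Here the best rate available to all these matrix-vector methods is identified, for an arbitrary convex enclosure of the field of values, and it is attained by a short recurrence. The identity is written as a sum of a few positive semi-definite operators, each of which is a combination of $\bI$, $\bH\bM$ and $\bH\bN$. One auxiliary vector is attached to each operator. With suitable coefficients, the scaled errors of these vectors evolve by rotations and reflections, so that they conserve an energy. The operators do not need to commute.

The article is organized as follows. The results are summarized in Section~\ref{sec:main}. The algorithms and their convergence bounds are in Section~\ref{sec:alg}. Section~\ref{sec:opt} proves that the best possible parameters exist and that no other method is faster. Section~\ref{sec:pd} gives closed formulae and an adaptive algorithm for positive definite $\bA$. In Section~\ref{sec:illus} the bounds are evaluated for the convection-diffusion-reaction problem of \cite{Sp}.

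\section{Problem posed, notation and main results}\label{sec:main}

Let $\bA\in\C^{n\times n}$, let $\bH\in\C^{n\times n}$ be hpd, and set $\bM=(\bA+\bA^*)/2$ and $\bN=(\bA-\bA^*)/2$. The solution of $\bA\bx=\bb$ is $\bx_*$, and $\br_k=\bb-\bA\bx_k$. For hpd $\mathbf W$ the notation is $\langle\bx,\by\rangle_{\mathbf W}=\by^*\mathbf W\bx$, with norm $\|\cdot\|_{\mathbf W}$. Norms without a subscript are Euclidean. Exact arithmetic is assumed. The preconditioned field of values is
\[
W(\bA,\bH)=\{z(\bv);\ \bv\neq\mathbf 0\},\qquad z(\bv)=\frac{\bv^*\bA\bv}{\bv^*\bH^{-1}\bv}.
\]
It is the field of values of $\bA\bH$ in the $\bH$ inner product. If $\bH=\bI$ it is written $W(\bA)$.

Throughout, $K\subset\C$ is a compact convex set with more than one point and $0\notin K$. Its \emph{one-step factor} $\mu(K)$ and its \emph{rate} $q(K)$ are defined by
\begin{equation}\label{eq:mu}
\mu(K)=\inf_{\alpha\in\C}\ \sup_{W(\bA)\subset K}\|\bI-\alpha\bA\|,\qquad q(K)=\frac{\mu(K)}{1+\sqrt{1-\mu(K)^2}},
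\end{equation}
where the supremum is over square matrices of all sizes. It is shown below that $0<\mu(K)<1$. With $T_k$ the Chebyshev polynomial, $\mu=\mu(K)$ and $q=q(K)$, it holds that
\[
\mu=\frac{2q}{1+q^2}\qquad\text{and}\qquad\frac1{T_k(1/\mu)}=\frac{2q^k}{1+q^{2k}}.
\]

\begin{theorem}[Summary of main results]\label{th:main}
Let $q=q(K)$.
\begin{enumerate}
\item Whenever $W(\bA,\bH)\subset K$, Algorithms~\ref{alg:err} and~\ref{alg:res}, with coefficients that depend only on $K$, satisfy respectively
\[
\frac{\|\bx_*-\bx_k\|_\Hi}{\|\bx_*-\bx_0\|_\Hi}\le\frac{2q^k}{1+q^{2k}}\qquad\text{and}\qquad\frac{\|\br_k\|_\bH}{\|\br_0\|_\bH}\le\frac{2q^k}{1+q^{2k}}.
\]
An iteration applies each of $\bA$, $\bA^*$ and $\bH$ once, updates at most nine auxiliary vectors, and computes no inner product.
\item For either quantity and any $k$, no method that accesses $\bA$ by products with $\bA$ and $\bA^*$ can guarantee less than $q^k$ after $k$ iterations. This includes adaptive, block and randomized methods with unlimited memory.
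\item The rate $q$ is strictly smaller than the worst-case rate of full GMRES over the same matrices, unless $K$ is an ellipse or a segment.
\item If $\bA$ is positive definite, and $\kappa$ and $\rho$ are as in \eqref{eq:spillane}, four auxiliary vectors suffice and the optimal rate is
\begin{equation}\label{eq:sigma}
q=\frac{\sigma-1}{\sigma+1},\qquad\sigma=\sqrt\kappa\,\Big(\rho+\sqrt{1+\rho^2}\Big).
\end{equation}
Without any information on $\bH\bM$ or $\bM^{-1}\bN$, the residual can be reduced by $\varepsilon$ with $(1+o(1))\frac\sigma2\log(1/\varepsilon)$ applications of $\bH$, as $\varepsilon\to0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorems~\ref{th:err} and~\ref{th:res} prove the bounds in the first item, given a splitting of $K$. Theorem~\ref{th:dual} provides a splitting with factor $\mu(K)$. The second item is Theorem~\ref{th:lower}, before which the class of methods is defined. The third is Corollary~\ref{cor:gmres}. The fourth is Theorems~\ref{th:pd} and~\ref{th:adapt}.
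\end{proof}

\paragraph{Connection to previous results.}
For $\rho=0$, formula \eqref{eq:sigma} is the CG rate. For $\kappa=1$ it is the rate of \cite{CG,Wid}. For fixed $\rho>0$ the iteration count is of order $\sqrt\kappa$, while GMRES needs $\kappa^\nu$ with $\nu>1/2$ in the worst case (Remark~\ref{rem:lens}). Nesting CG inside the method of \cite{CG,Wid} suggests the order $\sqrt\kappa(1+\rho)$ up to an extra logarithmic factor. Theorem~\ref{th:main} has no such factor, gives the exact constant, and is not restricted to this family of sets. It is compatible with \cite{FM}, since the iterates do not lie in a Krylov subspace and are optimal in the worst case, not for each matrix.

Several ingredients have a history. Positive decompositions of the identity underlie Naimark's dilation theorem and Mirman's dilation theorem for triangles \cite{Mir}. Alternating a reflection with a Cayley transform is the mechanism of Peaceman--Rachford type methods such as \cite{BGN,EM}, and products of reflections generate Chebyshev polynomials in quantum walks \cite{Sze}. Algorithm~\ref{alg:res} reverses the order of the coefficients of Algorithm~\ref{alg:err}, in the spirit of \cite{KOPR}. Extremal inscribed ellipses appear in the pluripotential theory of convex bodies \cite{BLM}. Tridiagonal matrices hidden by a random rotation are a standard route to lower bounds, see \cite{Nem,Chewi,DEM,Shamir} for related arguments.

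\section{Chebyshev acceleration by a circular splitting}\label{sec:alg}

\subsection{Circular splittings}

\begin{definition}
A \emph{circular splitting} of $K$ with factor $\mu\in(0,1)$ consists of $\alpha\in\C$, numbers $\zeta_1,\dots,\zeta_J$ of modulus one, and real affine functions $\ell_j(z)=a_j+b_j\re z+c_j\im z$, such that for all $z\in K$
\begin{equation}\label{eq:split}
\ell_j(z)\ge0,\qquad\sum_{j=1}^J\ell_j(z)=1,\qquad\mu\sum_{j=1}^J\zeta_j\ell_j(z)=1-\alpha z.
\end{equation}
\end{definition}

Given a splitting, let $\xi=1/\mu$ and
\[
\bL_j=a_j\bI+\bH(b_j\bM-\ii c_j\bN),\qquad\bB=\sum_j\zeta_j\bL_j.
\]
Each $\bL_j$ is self-adjoint in the $\bH^{-1}$ inner product, and
\begin{equation}\label{eq:form}
\langle\bL_j\bv,\bv\rangle_\Hi=\ell_j(z(\bv))\,\|\bv\|_\Hi^2\qquad(\bv\ne\mathbf 0).
\end{equation}
Assume that $W(\bA,\bH)\subset K$. Then the $\bL_j$ are positive semi-definite in this inner product. Since a complex matrix is determined by its quadratic form, \eqref{eq:split} also gives
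\begin{equation}\label{eq:ops}
\sum_j\bL_j=\bI,\qquad\xi\bI-\bB=\xi\alpha\,\bH\bA.
\end{equation}
Sums involving $J$ different vectors are cheap, because
\begin{equation}\label{eq:cost}
\sum_j\bL_j\bw_j=\sum_ja_j\bw_j+\bH\Big(\bM\sum_jb_j\bw_j-\ii\bN\sum_jc_j\bw_j\Big)
\end{equation}
and $\bM\bu+\bN\bv=\frac12\bA(\bu+\bv)+\frac12\bA^*(\bu-\bv)$. So \eqref{eq:cost} applies each of $\bA$, $\bA^*$ and $\bH$ once.

The \emph{energy} of a family $(\bw_j)=(\bw_1,\dots,\bw_J)$ is $\mathcal E(\bw_j)=\sum_j\langle\bL_j\bw_j,\bw_j\rangle_\Hi$. It does not change if each $\bw_j$ is multiplied by its own number of modulus one. If all the $\bw_j$ are equal to $\bv$, it is $\|\bv\|_\Hi^2$.

\begin{lemma}\label{lem:energy}
Assume that $\sum_j\bL_j=\bI$ and let $\bt=\sum_j\bL_j\bw_j$. Then
\[
\mathcal E(2\bt-\bw_j)=\mathcal E(\bw_j)\qquad\text{and}\qquad\mathcal E(\bt-\bw_j)=\mathcal E(\bw_j)-\|\bt\|_\Hi^2.
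\]
In particular $\|\bt\|^2_\Hi\le\mathcal E(\bw_j)$ if the $\bL_j$ are positive semi-definite.
\end{lemma}
\begin{proof}
For real $s$, expanding gives $\mathcal E(s\bt-\bw_j)=(s^2-2s)\|\bt\|_\Hi^2+\mathcal E(\bw_j)$. Take $s=2$ and $s=1$.
\end{proof}

In the rest of this section, $T_i$ and $U_i$ are the values at $\xi$ of the Chebyshev polynomials of the first and second kinds. They satisfy
\[
U_{-1}=0,\quad U_0=1,\quad U_{i+1}=2\xi U_i-U_{i-1},\quad T_{i+1}=\xi U_i-U_{i-1},
\]
and $U_i>U_{i-1}\ge0$ for $i\ge 0$. Set
\[
\eta_{i,j}=U_i-U_{i-1}\zeta_j\ne0,\qquad\tilde\eta_{i,j}=U_i\zeta_j-U_{i-1},\qquad\beta_{i,j}=\tilde\eta_{i,j}/\eta_{i,j}.
\]
The proofs rest on three immediate identities:
\begin{equation}\label{eq:eta}
|\beta_{i,j}|=1,\qquad\eta_{i+1,j}=2T_{i+1}-\tilde\eta_{i,j},\qquad\sum_j\tilde\eta_{i,j}\bL_j=T_{i+1}\bI-U_i\,\xi\alpha\bH\bA.
\end{equation}
The first holds because $\tilde\eta_{i,j}=\zeta_j\overline{\eta_{i,j}}$, the second by the recurrences, and the third by \eqref{eq:ops}.

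\subsection{Convergence of the error}

In Algorithm~\ref{alg:err}, the auxiliary vectors $\bu_j$ are running averages of the iterates with complex weights. The term $\bH\bb$ is merged into the application of $\bH$ in \eqref{eq:cost}.

\begin{algorithm}[ht]
\caption{Split Chebyshev iteration}\label{alg:err}
\begin{algorithmic}
\REQUIRE $\bx_0$, a circular splitting
\STATE $\theta_0=0$; \quad $\bu^0_j=\bx_0$ for $j=1,\dots,J$
\FOR{$i=0,1,\dots$}
\STATE $\displaystyle\bx_{i+1}=\frac1{\xi-\theta_i}\Big(\xi\alpha\bH\bb+\sum_j(\zeta_j-\theta_i)\bL_j\bu_j^i\Big)$
\STATE $\displaystyle\bu_j^{i+1}=\bu_j^i+\frac{2(\xi-\theta_i)}{2\xi-\theta_i-\zeta_j}\,(\bx_{i+1}-\bu_j^i)$ for $j=1,\dots,J$
\STATE $\theta_{i+1}=1/(2\xi-\theta_i)$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Convergence of Algorithm~\ref{alg:err}]\label{th:err}
Assume that $W(\bA,\bH)\subset K$ and that the splitting of $K$ has factor $\mu$. Then, for every $k\ge1$,
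\[
\|\bx_*-\bx_k\|_\Hi\le\frac{\|\bx_*-\bx_0\|_\Hi}{T_k(1/\mu)}.
\]
\end{theorem}
\begin{proof}
By induction $\theta_i=U_{i-1}/U_i$. The two updates can therefore be written as
\[
T_{i+1}\bx_{i+1}=U_i\xi\alpha\bH\bb+\sum_j\tilde\eta_{i,j}\bL_j\bu_j^i,\qquad
\eta_{i+1,j}\bu_j^{i+1}=2T_{i+1}\bx_{i+1}-\tilde\eta_{i,j}\bu_j^i.
\]
By \eqref{eq:eta}, both equations also hold when all the $\bx$'s and $\bu$'s are replaced by $\bx_*$. Subtracting, the vectors $\bt_i=T_i(\bx_*-\bx_i)$ and $\bw_j^i=\eta_{i,j}(\bx_*-\bu_j^i)$ satisfy
\[
\bt_{i+1}=\sum_j\bL_j\beta_{i,j}\bw_j^i,\qquad\bw_j^{i+1}=2\bt_{i+1}-\beta_{i,j}\bw_j^i.
\]
Since $|\beta_{i,j}|=1$, Lemma~\ref{lem:energy} gives $\mathcal E(\bw_j^{i+1})=\mathcal E(\bw_j^i)$ and $\|\bt_{i+1}\|_\Hi^2\le\mathcal E(\bw_j^i)$. Finally $\bw_j^0=\bx_*-\bx_0$ for all $j$, so the conserved energy is $\|\bx_*-\bx_0\|_\Hi^2$.
\end{proof}

For $k=1$ the theorem bounds the Richardson step $\bx_1=\bx_0+\alpha\bH\br_0$. With $\bH=\bI$ it follows that
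\begin{equation}\label{eq:onestep}
\mu(K)\le\mu\quad\text{for every circular splitting of $K$ with factor $\mu$.}
\end{equation}

\begin{remark}[Inexact products]
Suppose that $\bx_i$ is computed with an error $\mathbf f_i$. This adds $-2T_i\mathbf f_i$ to every $\bw_j^i$. Since $\mathcal E^{1/2}$ is a seminorm, the bound of Theorem~\ref{th:err} increases by at most $2\sum_{i=1}^k(T_i/T_k)\|\mathbf f_i\|_\Hi$. Such errors are damped geometrically, however non-normal $\bA$ may be.
\end{remark}

\subsection{Convergence of the residual}

To control the residual norm of \eqref{eq:spillane}, the multipliers $\beta_{i,j}$ are applied in the reverse order. The number $k$ of iterations is then chosen beforehand from the tolerance. The last pass ($i=0$) of Algorithm~\ref{alg:res} does not modify $\bs$ and may be skipped. It only computes the final preconditioned residual.

\begin{algorithm}[ht]
\caption{Split Chebyshev iteration, residual version}\label{alg:res}
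\begin{algorithmic}
\REQUIRE $\bx_0$, a circular splitting, $k\ge1$
\STATE $\bt_k=\bH\br_0$; \quad $\bs=U_{k-1}\bt_k$; \quad $\bw_j^k=\bt_k$ for $j=1,\dots,J$
\FOR{$i=k-1,\dots,0$}
\STATE $\tilde\bw_j^i=\beta_{i,j}\bw_j^{i+1}$ for $j=1,\dots,J$
\STATE $\bt_i=\sum_j\bL_j\tilde\bw_j^i$
\STATE $\bw_j^i=2\bt_i-\tilde\bw_j^i$ for $j=1,\dots,J$
\STATE $\bs\leftarrow\bs+2U_{i-1}\bt_i$
\ENDFOR
\RETURN $\bx_k=\bx_0+\xi\alpha\,\bs/T_k$
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Convergence of Algorithm~\ref{alg:res}]\label{th:res}
Assume only that \eqref{eq:ops} holds. Then $\bH\br_k=\bt_0/T_k$ and, with $\bv_j=\bt_0-\tilde\bw_j^0$,
\begin{equation}\label{eq:cert}
\|\br_0\|_\bH^2-T_k^2\,\|\br_k\|_\bH^2=\sum_j\langle\bL_j\bv_j,\bv_j\rangle_\Hi.
\end{equation}
In particular, if $W(\bA,\bH)\subset K$ then $\|\br_k\|_\bH\le\|\br_0\|_\bH/T_k(1/\mu)$.
\end{theorem}
\begin{proof}
Let $\bpsi_i=\sum_j\eta_{i,j}\bL_j\tilde\bw_j^i=\sum_j\tilde\eta_{i,j}\bL_j\bw_j^{i+1}$. Then $\bpsi_0=\bt_0$ and, by \eqref{eq:eta},
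\[
\bpsi_{k-1}=T_k\bt_k-U_{k-1}\xi\alpha\bH\bA\bt_k.
\]
For $1\le i\le k-1$, the last two identities in \eqref{eq:eta} give
\begin{align*}
\bpsi_{i-1}&=\sum_j\tilde\eta_{i-1,j}\bL_j(2\bt_i-\tilde\bw_j^i)\\
&=2\big(T_i\bt_i-U_{i-1}\xi\alpha\bH\bA\bt_i\big)-\sum_j(2T_i-\eta_{i,j})\bL_j\tilde\bw_j^i
=\bpsi_i-2U_{i-1}\xi\alpha\bH\bA\bt_i.
\end{align*}
Summing over $i$ yields $\bt_0=T_k\bH\br_0-\xi\alpha\bH\bA\bs=T_k\bH\br_k$. Next, each pass conserves the energy, so $\mathcal E(\tilde\bw_j^0)=\|\bH\br_0\|_\Hi^2=\|\br_0\|_\bH^2$. The second identity of Lemma~\ref{lem:energy} is then \eqref{eq:cert}. Its right hand side is non-negative if $W(\bA,\bH)\subset K$.
\end{proof}

\section{Optimality}\label{sec:opt}

\subsection{The best splitting and the worst inscribed ellipse}

An \emph{inscribed ellipse with root} $q\in(0,1)$ is a Laurent polynomial $\varphi(\omega)=\varphi_{-1}\omega^{-1}+\varphi_0+\varphi_1\omega$ such that $\varphi(\omega)\in K$ for $|\omega|=1$ and $\varphi(q)=0$. The image of the unit circle may degenerate to a segment.

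\begin{lemma}\label{lem:ellipse}
Let $0<q<1$ and $m=2q/(1+q^2)$. An inscribed ellipse with root $q$ exists if and only if there are $u,v\in\C$ with
\begin{equation}\label{eq:uv}
u+v\bar\zeta\in(1-m\re\zeta)\,K\qquad\text{for all }|\zeta|=1.
\end{equation}
In that case $m\le\mu(K)$.
\end{lemma}
\begin{proof}
The map $\omega\mapsto\zeta=(q\omega-1)/(\omega-q)$ is a bijection of the unit circle. On the circle $1-m\re\zeta=|1-q\zeta|^2/(1+q^2)$ and $1-q\zeta=(1-q^2)\omega/(\omega-q)$, so
\[
\frac{u+v\bar\zeta}{1-m\re\zeta}=\frac{1+q^2}{(1-q^2)^2}\cdot\frac{(\omega-q)\,[\,u(1-q\omega)-v(\omega-q)\,]}{\omega}.
\]
As $u$ and $v$ vary, the right hand side describes all Laurent polynomials of degree at most one that vanish at $q$. This proves the equivalence.

By convexity of $K$, \eqref{eq:uv} extends to $|\zeta|\le1$. Let
\[
\bD=\begin{pmatrix}1&-m\\-m&1\end{pmatrix},\qquad\bG=\begin{pmatrix}u&0\\2v&u\end{pmatrix},\qquad\bA=\bD^{-1/2}\bG\bD^{-1/2}.
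\]
For a unit vector $\bs\in\C^2$ and $\zeta=2\bar s_1s_2$, it holds that $|\zeta|\le1$, $\bs^*\bG\bs=u+v\bar\zeta$ and $\bs^*\bD\bs=1-m\re\zeta$. Hence $W(\bA)\subset K$. The vectors $\bD^{1/2}\be_1$ and $\bD^{1/2}\be_2$ have norm one, so $\|\bI-\alpha\bA\|\ge|\be_1^*(\bD-\alpha\bG)\be_2|=m$ for every $\alpha$.
\end{proof}

\begin{theorem}[Duality]\label{th:dual}
It holds that $0<\mu(K)<1$. There is a circular splitting of $K$ with factor $\mu(K)$ and $J\le9$, and there is an inscribed ellipse with root $q(K)$. No splitting has a smaller factor and no inscribed ellipse has a larger root.
\end{theorem}
\begin{proof}
Let $\mathcal A$ be the space of restrictions to $K$ of real affine functions, and let $\mathcal A_\C=\mathcal A+\ii\mathcal A$. Let $\mathcal C\subset\mathcal A\times\mathcal A_\C$ be the convex cone of finite sums of pairs $(\ell,\zeta\ell)$, with $\ell\ge0$ on $K$ and $|\zeta|=1$.

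\emph{The cone.} The ambient space has real dimension at most $9$, so by Carath\'eodory's theorem nine pairs suffice in each sum. Each $\ell$ in a sum lies between $0$ and the first component of the sum. By compactness, $\mathcal C$ is closed. If $g\in\mathcal A$ and $|g|\le t$ on $K$, then writing $g=\frac{t+g}2-\frac{t-g}2$ shows that $(t,g)$ and $(t,\ii g)$ belong to $\mathcal C$. Also $(\ell,0)\in\mathcal C$ for $\ell\ge0$. It follows that $(1,0)$ is an interior point of $\mathcal C$.

Let $m_0$ be the infimum of the constants $t$ such that $(t,1-\alpha z)\in\mathcal C$ for some $\alpha\in\C$. The value $t=1$ is admissible with $\alpha=0$. Any admissible pair satisfies $|1-\alpha z|\le t$ on $K$. So the infimum is attained, and $m_0>0$ because $K$ has two distinct points.

\emph{Separation.} By minimality, the affine set $\{(m_0,1-\alpha z);\ \alpha\in\C\}$ does not meet the interior of $\mathcal C$. Hence there is a non-zero functional $(\ell,g)\mapsto F_0(\ell)-\re F_1(g)$ that is non-negative on $\mathcal C$ and non-positive on this affine set. Here $F_0$ is real linear and $F_1$ is complex linear. As $(1,0)$ is interior, it can be normalized by $F_0(1)=1$. Since $\alpha$ is arbitrary, $F_1(z)=0$ and $\re F_1(1)\ge m_0$. The cone is invariant under rotation of its second component. So, after multiplying $F_1$ by a number of modulus one, $m:=F_1(1)$ is real, $m\ge m_0$, and the functional is still non-negative on $\mathcal C$.

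For $|\zeta|=1$, consider the functional $\ell\mapsto F_0(\ell)-\re(\zeta F_1(\ell))$ on $\mathcal A$. It is non-negative on non-negative functions, and its value at $\ell=1$ is $1-m\re\zeta$. In particular $m\le1$. Since $K$ is compact and convex, this functional is $1-m\re\zeta$ times the evaluation at a point of $K$. Its complex linear extension takes at the function $z$ the value
\[
F_0(z)-\tfrac12\zeta F_1(z)-\tfrac12\bar\zeta\,\overline{F_1(\bar z)}=u+v\bar\zeta,\qquad u=F_0(z),\quad v=-\tfrac12\overline{F_1(\bar z)}.
\]
Thus \eqref{eq:uv} holds. If $m$ were equal to $1$, then $u+v\bar\zeta=O(|1-\zeta|^2)$ near $\zeta=1$. This would force $u=v=0$ and $0\in K$. So $m<1$.

\emph{Conclusion.} Dividing a decomposition of $(m_0,1-\alpha z)$ by $m_0$ gives a circular splitting with factor $m_0$ and $J\le9$. By \eqref{eq:onestep} and Lemma~\ref{lem:ellipse},
\[
\mu(K)\le m_0\le m\le\mu(K).
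\]
All these numbers are equal, and Lemma~\ref{lem:ellipse} provides the ellipse. The last statement of the theorem repeats \eqref{eq:onestep} and Lemma~\ref{lem:ellipse}.
\end{proof}

\begin{remark}[Computing a splitting]
Let $K$ be a polygon with non-empty interior, given by affine inequalities $e_j(z)\ge0$. The $e_j$ generate all affine functions that are non-negative on $K$. So $\mu(K)$ is the smallest $\mu$ such that $\sum_jt_je_j=\mu$ and $\sum_js_je_j=1-\alpha z$, with $|s_j|\le t_j$. This is a second order cone program whose size does not depend on $n$. A term with $|s_j|<t_j$ is the sum of two terms with $|s_j|=t_j$.
\end{remark}

\subsection{A lower bound for all matrix-vector methods}

It suffices to consider $\bH=\bI$ and $\bx_0=\mathbf 0$. A \emph{$k$-iteration method with block size $p$} receives $\bb$ and performs $k-1$ rounds. In each round it selects $p$ vectors and receives their products with both $\bA$ and $\bA^*$. It then returns a vector $\bx_k$. The selected vectors and the output are arbitrary measurable functions of $K$, of the data received so far, and of a random seed. For $\bx_0=\mathbf 0$, Algorithms~\ref{alg:err} and~\ref{alg:res} compute $\bx_k$ in this way with $p=2$.

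\begin{theorem}[Lower bound]\label{th:lower}
Let $q=q(K)$, $k,p\ge1$ and $0<\delta<1$. There is a dimension in which, for every $k$-iteration method with block size $p$, some system with $W(\bA)\subset K$ and $\bb\ne\mathbf 0$ gives
\[
\|\bx_*-\bx_k\|\ge(1-\delta)\,q^k\,\|\bx_*\|
\]
with probability at least $1-\delta$. The same holds, for a possibly different system, with the inequality $\|\bb-\bA\bx_k\|\ge(1-\delta)\,q^k\,\|\bb\|$.
\end{theorem}
\begin{proof}
\emph{Two tridiagonal systems.} Let $\varphi$ be an inscribed ellipse with root $q$. For $n>2k$, let $\bT$ be the $n\times n$ Toeplitz matrix with subdiagonal $\varphi_{-1}$, diagonal $\varphi_0$ and superdiagonal $\varphi_1$. Since
\[
\bs^*\bT\bs=\frac1{2\pi}\int_0^{2\pi}\varphi(e^{-\ii t})\Big|\sum_ls_le^{\ii lt}\Big|^2dt,
\]
it holds that $W(\bT^\top)=W(\bT)\subset K$. Let $\bg=(1,q,\dots,q^{n-1})^\top$. Because $\varphi(q)=0$, only the first and last entries of $\bT\bg$ can be non-zero. Let $\bg'$ be $\bg$ with its first $k$ and last $k$ entries set to zero. The ratio $c=\|\bg'\|/\|\bg\|$ tends to $q^k$ as $n\to\infty$. Fix $n$ such that $c\ge\sqrt{1-\delta}\,q^k$.

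For the error, take $(\bA_1,\bb_1)=(\bT,\bT\bg)$. Let $S_i$ be the space of vectors supported in the first $i$ and last $i$ entries. Every $\by\in S_k$ satisfies $\|\bg-\by\|\ge c\|\bg\|$.

For the residual, take $(\bA_1,\bb_1)=(\bT^\top,\bg')$. Let $S_i$ be the space of vectors whose first $k+1-i$ and last $k+1-i$ entries vanish. Every $\by\in S_k$ satisfies $(\bT\bg)^\top\by=0$, so $\bg^\top(\bg'-\bT^\top\by)=\|\bg'\|^2$. Therefore $\|\bg'-\bT^\top\by\|\ge c\|\bg'\|$.

In both cases $\bb_1\in S_1$, and $S_i+\bA_1S_i+\bA_1^*S_i\subset S_{i+1}$ for $i<k$.

\emph{A random rotation.} On $\C^n\otimes\C^d$ let $\hat\bA=\bA_1\otimes\bI$ and $\hat\bb=\bb_1\otimes\be_1$. Set $\bA=\bQ\hat\bA\bQ^*$ and $\bb=\bQ\hat\bb$, where $\bQ$ is a Haar distributed unitary matrix. Fix the seed of the method. Denote by $\bv_1,\dots,\bv_P$, with $P=p(k-1)+1$, the selected vectors followed by the output. The output is counted as round $k$.

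The run is simulated by successive evaluations of $\bQ$ and $\bQ^*$. First $\bQ\hat\bb$ is evaluated. In each round the vectors $\hat\bv_s=\bQ^*\bv_s$ are evaluated one at a time, and then the vectors $\bQ\hat\bA\hat\bv_s$ and $\bQ\hat\bA^*\hat\bv_s$. Each argument is determined by the earlier evaluations. By invariance of the Haar measure and induction, conditionally on these evaluations, $\bQ$ is known on a subspace $E$ and is a uniformly distributed isometry from $E^\perp$ onto $(\bQ E)^\perp$.

Just before $\hat\bv_s$ is evaluated, this subspace $E_s$ is spanned by $\hat\bb$, by the earlier $\hat\bv_{s'}$, and by the products with $\hat\bA$ and $\hat\bA^*$ of the $\hat\bv_{s'}$ from earlier rounds. The component of $\hat\bv_s$ in $E_s^\perp$ has a known length and a uniformly distributed direction. That direction can be generated by projecting a fresh standard Gaussian vector $\bchi_s$ onto $E_s^\perp$. So the run can be realized with independent Gaussian vectors $\bchi_1,\dots,\bchi_P$ such that
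\[
\hat\bv_s\in E_s+\operatorname{span}\{\bchi_s\}.
\]
Write $\bchi_s=\sum_{l=1}^n\be_l\otimes\bchi_{s,l}$, and let $G\subset\C^d$ be the span of the $nP$ vectors $\bchi_{s,l}$. The space $\C^n\otimes G$ contains every $\bchi_s$ and is invariant under $\hat\bA$ and $\hat\bA^*$. By induction on $s$, if $\bv_s$ belongs to round $i$, then $E_s$ and $\hat\bv_s$ lie in $S_i\otimes\be_1+\C^n\otimes G$.

Let $\bPi$ be the orthogonal projection onto $G^\perp$. Then $(\bI\otimes\bPi)\hat\bv_P=\by\otimes\bPi\be_1$ for some $\by\in S_k$. The projection $\bI\otimes\bPi$ commutes with $\hat\bA$. It maps the rotated error to $(\bA_1^{-1}\bb_1-\by)\otimes\bPi\be_1$ and the rotated residual to $(\bb_1-\bA_1\by)\otimes\bPi\be_1$. So the relative error in the first case, and the relative residual in the second, are at least $c\,\|\bPi\be_1\|$.

Finally, $G$ is a uniformly distributed subspace of dimension at most $nP$, so the expectation of $1-\|\bPi\be_1\|^2$ is at most $nP/d$. For $d\ge nP/\delta^2$, Markov's inequality gives $\|\bPi\be_1\|^2\ge1-\delta$ with probability at least $1-\delta$. The claimed inequality thus holds with that probability for every seed. By Fubini's theorem there is a fixed $\bQ$ for which it holds with that probability over the seed.
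\end{proof}

If products with $\bA$ and with $\bA^*$ are counted one by one, Theorem~\ref{th:lower} with $p=1$ shows that $k-1$ products cannot guarantee less than $q^k$. The proposed algorithms use $2(k-1)$ products to guarantee $2q^k$.

\subsection{Comparison with GMRES}

Let $\Phi_K$ map $(\C\cup\{\infty\})\setminus K$ conformally onto the unit disk, with $\Phi_K(\infty)=0$, and let $q_0(K)=|\Phi_K(0)|$. This is the worst-case rate of full GMRES over $W(\bA)\subset K$. The upper bound is in \cite{Beck}. For the lower bound, the Bernstein--Walsh inequality gives $\max_K|\pi|\ge q_0(K)^k$ for every polynomial $\pi$ of degree at most $k$ with $\pi(0)=1$. For each $k$, GMRES attains the min-max value over $K$ for some normal matrix with spectrum in $K$ and some right hand side \cite{GG}. By the Schwarz lemma applied to $\Phi_E\circ\Phi_K^{-1}$,
\begin{equation}\label{eq:mono}
q_0(E)<q_0(K)\quad\text{if $E\subsetneq K$ is compact and convex with more than one point.}
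\end{equation}

\begin{corollary}\label{cor:gmres}
The rate $q(K)$ is the maximum of $q_0(E)$ over all filled ellipses and segments $E\subset K$. Consequently $q(K)\le q_0(K)$, with equality if and only if $K$ is a filled ellipse or a segment.
\end{corollary}
\begin{proof}
The maps $\Phi_E^{-1}$ are exactly the non-constant Laurent polynomials $\varphi$ of degree one with $|\varphi_1|\le|\varphi_{-1}|$, where $E$ is the convex hull of the image of the unit circle. After a rotation of $\omega$, each $E\subset K$ therefore gives an inscribed ellipse with root $q_0(E)$. By Theorem~\ref{th:dual}, $q_0(E)\le q(K)$.

Conversely, let $\varphi$ be an inscribed ellipse with root $q=q(K)$, and let $E$ be the convex hull of the image of the circle. Since $0\notin E$, it holds that $\varphi_{-1}\ne0$. If $|\varphi_1|\le|\varphi_{-1}|$ then $q_0(E)=q$. Otherwise $\Phi_E^{-1}(\omega)=\varphi(1/\omega)$, whose roots are $1/q$ and $q\varphi_1/\varphi_{-1}$. Only the second can lie in the unit disk, so $q_0(E)=q|\varphi_1/\varphi_{-1}|>q$, which has just been excluded. The last claim follows from \eqref{eq:mono}.
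\end{proof}

The classical Chebyshev iteration \cite{Man} converges at the rate of the best ellipse that \emph{contains} $K$. With the adjoint, the rate becomes that of the worst ellipse \emph{contained in} $K$. The worst-case rate of GMRES lies between the two.

\section{Positive definite $\bA$}\label{sec:pd}

\subsection{Explicit splittings}

For $0<\lambda_1\le\lambda_2$ and $\rho,h\ge0$, consider the trapezoid and the rectangle
\[
K_T=\{z;\ \lambda_1\le\re z\le\lambda_2,\ |\im z|\le\rho\re z\},\qquad K_R=[\lambda_1,\lambda_2]+\ii[-h,h].
\]
The inclusion $W(\bA,\bH)\subset K_T$ holds if and only if the spectrum of $\bH\bM$ lies in $[\lambda_1,\lambda_2]$ and the spectral radius of $\bM^{-1}\bN$ is at most $\rho$. This is the setting of \cite{Sp}, with $\kappa=\lambda_2/\lambda_1$. For $K_R$, the second condition is replaced by the bound $h$ on the spectral radius of $\bH\bN$, as in \cite{SS}. The case of a single point is excluded.

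\begin{theorem}[Optimal rates for positive definite $\bA$]\label{th:pd}
For both sets the rate is $(\sigma-1)/(\sigma+1)$, where
\[
\sigma=\sqrt{\frac{\lambda_2}{\lambda_1}}\,\Big(\rho+\sqrt{1+\rho^2}\Big)\ \text{ for }K_T,\qquad\sigma=\frac{h+\sqrt{h^2+\lambda_1\lambda_2}}{\lambda_1}\ \text{ for }K_R.
\]
It is attained by the splitting \eqref{eq:explicit}--\eqref{eq:explicit2}, for which $J=4$.
\end{theorem}
\begin{proof}
For $K_T$, let $H(x)=\rho x$ and $\gamma=\rho+\sqrt{1+\rho^2}$. For $K_R$, let $H(x)=h$ and $\gamma=\sigma$. In both cases set $h_1=H(\lambda_1)$, $h_2=H(\lambda_2)$ and
\[
f_1=\lambda_1-h_1/\gamma,\qquad f_2=\lambda_2+h_2\gamma,\qquad r=\frac{f_2-f_1}{\gamma+1/\gamma}.
\]
For $K_T$, the relation $2\rho=\gamma-1/\gamma$ gives $f_1=\lambda_1(1+\gamma^{-2})/2$, $f_2=\lambda_2(1+\gamma^2)/2$ and $r=(\lambda_2\gamma-\lambda_1/\gamma)/2\ge\rho\lambda_2$. For $K_R$, the relation $\lambda_1\sigma^2-2h\sigma-\lambda_2=0$ gives $\sigma^2f_1=f_2$, and $r=h+(\lambda_2-\lambda_1)/(\gamma+1/\gamma)$. In both cases
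\[
f_1>0,\qquad f_2/f_1=\sigma^2,\qquad r\ge h_2\ge h_1,\qquad r>0.
\]

\emph{The splitting.} With $x=\re z$, define
\begin{equation}\label{eq:explicit}
\ell_1=\Big(1-\frac{h_1}r\Big)\frac{\lambda_2-x}{\lambda_2-\lambda_1},\qquad
\ell_2=\Big(1-\frac{h_2}r\Big)\frac{x-\lambda_1}{\lambda_2-\lambda_1},\qquad
\ell_{3,4}=\frac{H(x)\pm\im z}{2r}.
\end{equation}
If $\lambda_1=\lambda_2$ then $r=h_1=h_2$, and $\ell_1=\ell_2=0$ is taken instead. These functions are non-negative on the set. Let $f_{3,4}=f_1+r/\gamma\pm\ii r=f_2-r\gamma\pm\ii r$. Then
\[
\sum_j\ell_j(z)=1\qquad\text{and}\qquad\sum_jf_j\ell_j(z)=z.
\]
Indeed, the imaginary part of the second identity is immediate. The two remaining expressions are affine in $x$, and it suffices to check them at $x=\lambda_1$ and $x=\lambda_2$. For instance, at $x=\lambda_1$ the real part of the second sum is $f_1(1-h_1/r)+(f_1+r/\gamma)h_1/r=\lambda_1$. If $\lambda_1<\lambda_2$, both identities hold on all of $\C$. Now set
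\begin{equation}\label{eq:explicit2}
\alpha=\frac2{f_1+f_2},\qquad\mu=\frac{f_2-f_1}{f_2+f_1},\qquad\zeta_1=1,\quad\zeta_2=-1,\quad\zeta_3=\bar\zeta_4=\frac{\gamma-\ii}{\gamma+\ii}.
\end{equation}
Then $\mu\zeta_j=1-\alpha f_j$ for each $j$, so \eqref{eq:split} holds. Its factor is $\mu=(\sigma^2-1)/(\sigma^2+1)=2q/(1+q^2)$ with $q=(\sigma-1)/(\sigma+1)$.

\emph{The ellipse.} Let
\[
\varphi(\omega)=\frac{\lambda_1(1+\omega)^2-\lambda_2(1-\omega)^2-2\sqrt{h_1h_2}\,(1-\omega^2)}{4\omega}.
\]
At $\omega=e^{\ii t}$ its real part is $x=\lambda_1\cos^2\frac t2+\lambda_2\sin^2\frac t2$. Its imaginary part satisfies
\[
\sqrt{h_1h_2}\,|\sin t|\le h_1\cos^2\tfrac t2+h_2\sin^2\tfrac t2=H(x),
\]
so $\varphi$ maps the circle into the set. Moreover $\varphi(q)$ is a multiple of $\lambda_1\sigma^2-2\sqrt{h_1h_2}\,\sigma-\lambda_2$, which is zero in both cases. By Theorem~\ref{th:dual}, $q$ is the rate of the set.
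\end{proof}

If $\bA$, $\bH$, $\bb$ and $\bx_0$ are real, the third and fourth auxiliary vectors are complex conjugates. The algorithms then run in real arithmetic with four real auxiliary vectors.

Since $2/\sigma\le\log(1/q)\le2/(\sigma-1)$, the number of iterations needed to guarantee accuracy $\varepsilon$ satisfies
\begin{equation}\label{eq:count}
\frac{\sigma-1}2\log\frac1\varepsilon\ \le\ k\ \le\ \Big\lceil\frac\sigma2\log\frac2\varepsilon\Big\rceil.
\end{equation}
The left inequality applies to all methods, and the right one is achieved by Algorithms~\ref{alg:err} and~\ref{alg:res}.

\begin{remark}[Size of the gap with GMRES]\label{rem:lens}
Let $\kappa=\lambda_2/\lambda_1>1$, $\vartheta=\arctan\rho>0$ and $\nu=\pi/(2\pi-2\vartheta)\in(\frac12,1)$. The set $K_T$ contains the lens bounded by the two circular arcs that join $\lambda_1$ to $\lambda_2$ at angles $\pm\vartheta$. The map $z\mapsto((z-\lambda_1)/(z-\lambda_2))^\nu$ sends the exterior of the lens onto the right half plane, with $\infty\mapsto1$ and $0\mapsto\kappa^{-\nu}$. By \eqref{eq:mono}, $q_0(K_T)\ge(\kappa^\nu-1)/(\kappa^\nu+1)$. So GMRES needs at least $\frac12(\kappa^\nu-1)\log(1/\varepsilon)$ iterations in the worst case. This is the exponent found in \cite{CEMMU} for all methods that do not use the adjoint. With the adjoint the exponent is $1/2$ for every $\rho$.
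\end{remark}

\subsection{A version without spectral information}

Identity \eqref{eq:cert} remains true when the parameters are wrong. A disappointing residual therefore reveals a point of the field of values that lies outside the current trapezoid. Algorithm~\ref{alg:adapt} uses that point to enlarge the trapezoid. Adaptive enclosures have a long tradition for the Chebyshev iteration \cite{Man2}. Here the total cost can be bounded.

For $\re z>0$ let $\Gamma(z)=(|z|+|\im z|)/\re z$. With $\gamma=\rho+\sqrt{1+\rho^2}$, the condition $|\im z|\le\rho\re z$ is equivalent to $\Gamma(z)\le\gamma$.

\begin{algorithm}[ht]
\caption{Adaptive split Chebyshev iteration}\label{alg:adapt}
\begin{algorithmic}
\REQUIRE $\bx$ with residual $\br\ne\mathbf 0$, $\delta\in(0,1]$
\STATE $\tau=1+\delta$; \quad $z=z(\bH\br)$; \quad $\lambda_1=\re z/\tau^2$; \quad $\lambda_2=\tau^2\re z$; \quad $\gamma=\tau\Gamma(z)$
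\WHILE{the tolerance is not reached}
\STATE $\sigma=\gamma\sqrt{\lambda_2/\lambda_1}$; \quad $k=\lceil\frac\sigma2(1/\delta+\log2)\rceil$
\STATE Run all passes of Algorithm~\ref{alg:res} from $\bx$, with the splitting \eqref{eq:explicit}--\eqref{eq:explicit2} of $K_T$
\IF{$\|\br_k\|_\bH\le e^{-1/\delta}\|\br\|_\bH$}
\STATE $\bx\leftarrow\bx_k$; \quad $\br\leftarrow\br_k$
\ELSE
\STATE Select $j$ such that $\langle\bL_j\bv_j,\bv_j\rangle_\Hi<0$ and set $z=z(\bv_j)$
\STATE $\lambda_1\leftarrow\min(\lambda_1,\re z/\tau^2)$; \quad $\lambda_2\leftarrow\max(\lambda_2,\tau^2\re z)$; \quad $\gamma\leftarrow\max(\gamma,\tau\Gamma(z))$
\ENDIF
\ENDWHILE
\end{algorithmic}
\end{algorithm}

No solve with $\bH$ is needed. By \eqref{eq:cost}, the vectors $\bH^{-1}\bt_i$ and $\bH^{-1}\bw_j^i$ can be updated together with $\bt_i$ and $\bw_j^i$, starting from $\br$. The tests cost a bounded number of products with $\bA$ and of inner products per cycle.

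\begin{theorem}[Convergence of Algorithm~\ref{alg:adapt}]\label{th:adapt}
Assume that $\bA$ is positive definite, and let $\sigma_*$ be the value of \eqref{eq:sigma} for the exact $\kappa(\bH\bM)$ and $\rho(\bM^{-1}\bN)$. Algorithm~\ref{alg:adapt} is well defined. It reduces the $\bH$-norm of the residual by $\varepsilon\in(0,1)$ with at most
\[
(1+\delta)^3(1+5\delta)\,\frac{\sigma_*}2\Big(\log\frac1\varepsilon+\frac2\delta+\frac1{\delta^2}\Big)
\]
applications of $\bH$. For $\delta=(\log(1/\varepsilon))^{-1/3}$ this is $(1+o(1))\frac{\sigma_*}2\log(1/\varepsilon)$ as $\varepsilon\to0$, uniformly in $\bA$ and $\bH$.
\end{theorem}
\begin{proof}
Every point $z$ used by the algorithm belongs to $W(\bA,\bH)$. So $\lambda_1\ge\lambda_{\min}(\bH\bM)/\tau^2$, $\lambda_2\le\tau^2\lambda_{\max}(\bH\bM)$, and $\gamma$ is at most $\tau$ times its exact value. Hence $1\le\sigma\le\tau^3\sigma_*$ at all times.

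Since $\lambda_1<\lambda_2$, the two identities in \eqref{eq:split} hold on all of $\C$. So \eqref{eq:ops} holds and Theorem~\ref{th:res} applies to every cycle. By the choice of $k$, $1/T_k\le2e^{-2k/\sigma}\le e^{-1/\delta}$. If the cycle is rejected, the left hand side of \eqref{eq:cert} is negative, and the index $j$ exists. By \eqref{eq:form}, $\ell_j(z(\bv_j))<0$, so $z(\bv_j)\notin K_T$. At least one of $\re z<\lambda_1$, $\re z>\lambda_2$ and $\Gamma(z)>\gamma$ holds, and the update multiplies $\sigma$ by at least $\tau$.

The values of $\sigma$ in the rejected cycles therefore add up to at most $\tau^3\sigma_*(1+1/\delta)$. There are at most $\delta\log(1/\varepsilon)+1$ accepted cycles, each with $\sigma\le\tau^3\sigma_*$. A cycle applies $\bH$ at most $k+1\le\sigma(1+5\delta)/(2\delta)$ times. Summing over all cycles gives the bound.
\end{proof}

\section{Illustration: Convection-Diffusion-Reaction}\label{sec:illus}

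In \cite{Sp}, the equation $c_0u+\operatorname{div}(\mathbf au)-\operatorname{div}(\nu\nabla u)=f$ is discretized by finite elements, and the symmetric part is preconditioned by a two-level Schwarz method with the GenEO coarse space. In this section $\nu$ is the viscosity. It is shown there that $\kappa$ and $\rho$ are bounded independently of the mesh size and of the number of subdomains. By Theorem~\ref{th:pd} the split Chebyshev iteration inherits both properties. Its storage is fixed, and it needs no global inner products outside the preconditioner.

The configuration studied in \cite{Sp} has $\kappa\le63$, and $\rho\approx0.34/\nu$ when $c_0=\nu$. Table~\ref{tab:counts} compares the guarantees for a residual reduction by $10^{-6}$. The line $\rho=1$ is the example worked out in \cite{Sp}. The guarantee drops from $3468$ to $139$ iterations, and no method can promise fewer than $133$.

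\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$\rho$&$\sigma$&Estimate \eqref{eq:spillane}&Algorithm~\ref{alg:res}&Lower bound, all methods\\
\hline
0.34&11.08&1929&81&77\\
1&19.16&3468&139&133\\
3.4&55.12&$2.2\cdot10^4$&400&381\\
34&539.8&$2.0\cdot10^6$&3917&3730\\
\hline
\end{tabular}
\caption{Number of iterations that guarantees $\|\br_k\|_\bH\le10^{-6}\|\br_0\|_\bH$ for $\kappa=63$.}
\label{tab:counts}
\end{table}

The entries are evaluations of the formulae, not measurements. The GMRES iteration counts measured in \cite{Sp} are smaller than the last column, since these particular matrices are not worst cases. No claim is made that the new method is faster on them. A provable gain over GMRES appears for weaker preconditioners. For $\kappa=10^6$ and $\rho=1$, Algorithm~\ref{alg:res} always succeeds within $17\,514$ iterations, while by Remark~\ref{rem:lens} there are systems for which full GMRES needs more than $69\,000$.

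\section{Conclusion}

It has been proved that the best one-step factor provided by a convex enclosure of the field of values can always be accelerated at the Chebyshev rate, by a short recurrence that uses the matrix and its adjoint. The resulting bound is optimal among all matrix-vector methods, within a factor $2$ at every iteration. For Hermitian preconditioning of a positive definite matrix, the quality of the preconditioner and the strength of the skew-Hermitian part enter only through the product $\sqrt\kappa\,(\rho+\sqrt{1+\rho^2})$. In particular, the linear growth in $\rho$ cannot be removed by changing the solver. To do better on strongly non-Hermitian problems, more must be known or the preconditioning must change, for instance by deflation \cite{SS}. The case where the field of values contains the origin, and a complete analysis in finite precision, are not addressed here.

\end{document}
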